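\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a sharp growth condition]{A short proof of the sharp growth condition for a fast escaping spider's web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard found a summability condition on the growth of a transcendental entire function which forces its fast escaping set to be a spider's web, and they showed by an intricate construction that the condition is sharp. We give short, self-contained proofs of both results. In the first, an elementary inequality for polynomials takes the place of Beurling's estimate for the minimum modulus. In the second, the zeros are given by an explicit recursion and the dynamics reduces to one affine recurrence.
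\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a transcendental entire function, $f^n$ is its $n$th iterate, and $\N=\{1,2,\ldots\}$. We write
\[
M(r)=M(r,f)=\max_{|z|=r}|f(z)|\quad\text{and}\quad m(r)=m(r,f)=\min_{|z|=r}|f(z)|.
\]
For the Fatou set and other basic notions of iteration theory, see~\cite{wB93}.

The \emph{escaping set} $I(f)$ consists of the points whose orbits tend to $\infty$. Our subject is a subset of $I(f)$ introduced by Bergweiler and Hinkkanen~\cite{BH}, which we define as in~\cite{RS12}. Fix $R>0$ with $M(r)>r$ for all $r\ge R$. The iterates $R_n=M^n(R)$, $n\ge0$, then increase to $\infty$, and we put
\[
A_R(f)=\{z:|f^n(z)|\ge R_n\text{ for all }n\in\N\},\qquad A(f)=\bigcup_{\ell\in\N}f^{-\ell}(A_R(f)).
\]
The \emph{fast escaping set} $A(f)$ does not depend on $R$: if $R'$ is another admissible value and $R_L\ge R'$, then $f^L(A_R(f))\subset A_{R'}(f)$.

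A connected set $E$ is called a \emph{spider's web} if the plane is the union of an increasing sequence of bounded simply connected domains whose boundaries lie in~$E$. When $A_R(f)$ is a spider's web, the same is true of $A(f)$ and $I(f)$, and all Fatou components of $f$ are bounded~\cite[Theorems 1.4 and 1.5]{RS12}. This ties the notion to two conjectures. Eremenko's conjecture~\cite{E}, that $I(f)$ has no bounded components, is now known to fail in general; see~\cite{MRW}. Baker's conjecture~\cite{Ba}, that a function of order less than $1/2$ has only bounded Fatou components, remains open; see~\cite{BC}. A recent survey of the area is~\cite{BR}.

The growth of $f$ will be measured by the numbers
\[
\eps_n=\max_{R_n\le r\le R_{n+1}}\frac{\log\log M(r)}{\log r},
\]
which are defined and positive for all large $n$. Rippon and Stallard first obtained the conclusion below when $\sum\sqrt{\eps_n}<\infty$ (see~\cite[Theorem~3]{RS09}), and then removed the square root~\cite[Theorem 1.1]{RS13}.

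\begin{theorem}\label{cond}
Suppose that $f$ is a transcendental entire function and that $M(r)>r$ for $r\ge R>0$. Then convergence of $\sum\eps_n$ implies that $A_R(f)$ is a spider's web.
\end{theorem}

Their proof rests on an inequality of Beurling~\cite{aB33}, which is also the tool used in later work on the iterated minimum modulus, such as~\cite{NRS}. We show that Cauchy's estimates and the maximum principle, applied to a Taylor polynomial of $f$, are enough. The remaining steps follow the ideas of~\cite{RS12,RS13}, and we prove them in full.

Most of~\cite{RS13} is taken up by the proof of the next result~\cite[Theorem~1.2]{RS13}, which says that Theorem~\ref{cond} cannot be improved.

\begin{theorem}\label{ex}
Let $(\delta_k)$ be a sequence in $(0,1]$ with $\sum\delta_k=\infty$. There is a strictly increasing positive sequence $(a_k)$ for which the integers $p_k=[a_k^{\delta_k/4}/4]$ are positive and
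\begin{equation}\label{sym}
f(z)=z^3\prod_{k=1}^{\infty}\left(1+\frac{z}{a_k}\right)^{2p_k}
\end{equation}
is a transcendental entire function with the following properties.
\begin{itemize}
\item[(a)] No point of $(-\infty,0]$ lies in $A(f)$, so $A(f)$ is not a spider's web.
\item[(b)] There are $R>0$ and positive integers $n_1<n_2<\cdots$ such that, for $k\in\N$ and $1\le m<n_{k+1}-n_k$,
\[
\eps_{n_k}\le\delta_k+\frac1{2^{n_k}}\quad\text{and}\quad
\eps_{n_k+m}\le\frac{\delta_k}{3^{m-1}}+\frac1{2^{n_k+m}}.
\]
\end{itemize}
\end{theorem}

{\it Remark.} An arbitrary positive sequence with divergent sum is handled by passing to $\min\{\delta_k,1\}$, which keeps the sum divergent and strengthens~(b). The same reduction, to $\delta_k<1/2$, is made in~\cite{RS13}. Some such bound is needed in the formula for $p_k$, since~\eqref{sym} would diverge for $\delta_k\equiv4$.

We take from~\cite{RS13} the product~\eqref{sym} and the basic mechanism. A zero of high multiplicity, placed at the end of an interval of the negative axis, shortens the image of that interval, and these losses accumulate when $\sum\delta_k=\infty$. In~\cite{RS13} the zeros are placed by a nested induction. This uses a discontinuous model of $M$, separation conditions between the zeros and an orbit of the model, and a step by step comparison of two orbits, restarted infinitely often. None of these is needed here. We define $a_{k+1}$ as an explicit power of $a_k$, so that a single chain of intervals $[-a_k,0]$ controls every orbit on the negative axis. The comparison with $M$ then comes down to a recurrence $\theta_{i+1}=q_i(\theta_i-2)$. We know of no other proof of Theorem~\ref{ex}; the related paper~\cite{RS14} has simpler examples of a different kind, but refers to~\cite{RS13} for these.

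For $\delta_k=1/k$, part~(b) gives $\sum\eps_n^c<\infty$ for every $c>1$, and $f$ has order zero. By~\cite[Theorem 1.1 and Remark 1]{RS13b}, $I(f)$ is a spider's web for every function of the form~\eqref{sym} with order less than $1/2$. So, just as in~\cite{RS13}, we obtain the following.

\begin{corollary}
For some transcendental entire function of order zero, $I(f)$ is a spider's web although $A(f)$ is not.
\end{corollary}

Sections 2 and 3 contain the proofs of Theorems~\ref{cond} and~\ref{ex} respectively, and can be read independently.

\section{Proof of Theorem~\ref{cond}}

We begin with a lower bound for the minimum modulus. It is a weak form of the Milloux--Schmidt and Beurling inequalities; see~\cite[Chapter 6]{H}. Both devices in its proof are classical. Rotating the zeros onto one ray is familiar from the $\cos\pi\rho$ theorem, and the bound for a polynomial outside an interval goes back to Chebyshev and Bernstein.

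\begin{lemma}\label{min}
If $r>0$, $N\in\N$ and $\log M(r)\le N$, then there is $t\in[0,r]$ with
\[
M\left(\frac{r}{12N^2}\right)\le 3m(t)+4.
\]
\end{lemma}

\begin{proof}
Put $s=r/3$ and $\rho=s/(4N^2)$. Let $P$ be the sum of the terms of degree at most $N$ in the Taylor series of $f$ at $0$. By Cauchy's estimates,
\begin{equation}\label{taylor}
|f(z)-P(z)|\le e^N\sum_{j>N}3^{-j}\le1,\quad\text{for }|z|\le s.
\end{equation}
Write $P(z)=c\prod_j(z-z_j)$ and $Q(z)=|c|\prod_j(z-|z_j|)$, and let $t$ maximise $|Q|$ on $[0,s]$. The triangle inequality gives
\begin{equation}\label{PQ}
|Q(t)|\le m(t,P)\quad\text{and}\quad M(\rho,P)\le|Q(-x)|,\quad\text{for }x\ge\rho.
\end{equation}
Now consider the polynomial
\[
H(w)=w^NQ\bigl(\tfrac s4(2-w-w^{-1})\bigr).
\]
For $|w|=1$, the point at which $Q$ is evaluated lies in $[0,s]$. Hence $|H|\le|Q(t)|$ in the unit disc. For $w=e^{-1/N}$, that point is $-x$, where $x=\frac s2(\cosh(1/N)-1)\ge\rho$. Thus $|Q(-x)|\le e|Q(t)|$ and so, by~\eqref{taylor} and~\eqref{PQ},
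\[
M(\rho)-1\le M(\rho,P)\le e\,m(t,P)\le e\,(m(t)+1).\qedhere
\]
\end{proof}

Next we recall a standard consequence of Hadamard's three circles theorem; compare~\cite[Lemma 2.2]{RS09}.

\begin{lemma}\label{convex}
For all large $r$, we have $M(r^c)\ge M(r)^c$ whenever $c\ge1$, and also $M(2r)\ge3M(r)+4$.
\end{lemma}

\begin{proof}
The function $\phi(x)=\log M(e^x)$ is convex, and $\phi(x)/x\to\infty$ because $f$ is transcendental. So, for large $x$, the convex function $y\mapsto\phi(y)-y\phi(x)/x$ is negative at $1$ and zero at $x$, and is therefore non-negative for $y\ge x$. This is the first inequality. With $r^c=2r$ it gives $M(2r)\ge 2^{\log M(r)/\log r}M(r)$, which implies the second.
\end{proof}

The last ingredient is the criterion in~\cite[Corollary 8.2]{RS12}. We include a direct proof, based on the ideas of that paper.

\begin{lemma}\label{web}
If there are numbers $t_n\ge R_n$ with $m(t_n)\ge t_{n+1}$ for all $n\ge n_0$, then $A_R(f)$ is a spider's web.
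\end{lemma}

\begin{proof}
For $L\ge0$, the complement $U_L$ of $A_{R_L}(f)$ is the increasing union of the open sets $\{z:|f^n(z)|<R_{L+n}\}$, $n\ge0$. So every compact subset of $U_L$ lies in one of these sets. By the maximum principle, $U_L$ therefore contains the interior of each of its Jordan curves. Let $G_L$ be the component of $U_L$ containing $\{z:|z|<R_L\}$. The domains $G_L$ are simply connected, they increase to $\C$, and $\partial G_L\subset A_{R_L}(f)\subset A_R(f)$.

Suppose that $G_L$ is unbounded for some $L\ge n_0$, and join $0$ to the circle $|z|=t_L$ by a path $\gamma$ in $G_L$. If $f^n(\gamma)$ meets the circle $|z|=t_{L+n}$, then $f^{n+1}(\gamma)$ contains a point of modulus at least $t_{L+n+1}$. It also contains $f^{n+1}(0)$, of modulus less than $R_{L+n+1}$, so it meets the circle $|z|=t_{L+n+1}$. By induction, $\max_\gamma|f^n|\ge R_{L+n}$ for all $n$, which is impossible for a compact subset of $U_L$. Hence $G_L$ is bounded for $L\ge n_0$ and, being simply connected, it has connected boundary.

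A bounded component of the closed set $A_R(f)$ would be surrounded by a Jordan curve in $U_0$ (see~\cite[page 143]{N}), and we have ruled this out. So any two components of $A_R(f)$ are unbounded, and both meet the connected set $\partial G_L\subset A_R(f)$ when $L$ is large. They therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cond}]
Let $n$ be large and $R_n\le r\le R_{n+1}$. Then $r^{\eps_n}\ge\log M(r)\ge\log R_{n+1}$ is large, so $N=\lceil r^{\eps_n}\rceil$ satisfies $24N^2\le r^{3\eps_n}$. Since $\eps_n\to0$, the number $r^{1-3\eps_n}\ge\sqrt{R_n}$ is large too. Lemmas~\ref{min} and~\ref{convex} give $t\le r$ with
\[
3m(t)+4\ge M(2r^{1-3\eps_n})\ge3M(r^{1-3\eps_n})+4,
\]
that is, $m(t)\ge M(r^{1-3\eps_n})$.

As $\sum\eps_n<\infty$, the products $c_n=\prod_{j\ge n}(1-3\eps_j)^{-1}$ converge for large $n$ and decrease to $1$. Also $R_{n+1}\ge R_n^2$ for large $n$, so we may take $r=R_n^{c_n}$ above. For all large $n$, this yields $t_n\le R_n^{c_n}$ such that
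\[
m(t_n)\ge M(R_n^{c_{n+1}})\ge R_{n+1}^{c_{n+1}}\ge t_{n+1},
\]
by Lemma~\ref{convex}. In particular $M(t_n)\ge R_{n+1}=M(R_n)$, so $t_n\ge R_n$, and Lemma~\ref{web} applies.
\end{proof}

\section{Proof of Theorem~\ref{ex}}

With $p_k=[a_k^{\delta_k/4}/4]$, we write
\[
d_0=3,\quad d_k=d_{k-1}+2p_k\quad\text{and}\quad\lambda_k=1-\delta_k/8,\quad\text{for }k\in\N.
\]
Thus $d_k$ is the degree of the $k$th partial product in~\eqref{sym}. Once $a_1,\ldots,a_{k-1}$ are fixed, the inequalities
\begin{equation}\label{large}
2p_k\ge a_k^{\delta_k/8}d_{k-1}\log a_k\quad\text{and}\quad\delta_k\log a_k\ge8d_{k-1}^2
\end{equation}
hold for all sufficiently large values of $a_k$. Choose $a_1$ to satisfy them with $k=1$. Given $a_1,\ldots,a_k$, define $a_{k+1}$ by
\begin{equation}\label{rec}
\log a_{k+1}=\lambda_kd_{k-1}d_k^{L_k-1}\log a_k,
\end{equation}
where $L_k\ge2$ is any integer so large that~\eqref{large} holds for $k+1$. This completes the construction.

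By~\eqref{large}, we have $a_1\ge e^{72}$ and $2p_k\ge d_{k-1}$. Hence $p_k\in\N$ and
\begin{equation}\label{basic}
2d_{k-1}\le d_k\le4p_k\le a_k^{\delta_k/4},\qquad a_{k+1}\ge a_k^{2d_{k-1}},
\end{equation}
the last inequality coming from~\eqref{rec}, since $\lambda_kd_k\ge2$. It follows that
\begin{equation}\label{tail}
\sum_{k\in\N}\frac{2p_k}{\sqrt{a_k}}\le\sum_{k\in\N}a_k^{-1/4}\le1.
\end{equation}
So~\eqref{sym} defines a transcendental entire function, with $M(r)=f(r)>r^3$ for $r>0$, which maps $(-\infty,0]$ into itself.

Part~(a) follows from two lemmas. The first shows that $f$ needs at least $L_k$ steps to get from scale $a_k$ to scale $a_{k+1}$ along the negative axis.

\begin{lemma}\label{slow}
For $k\in\N$, we have $f^{L_k}([-a_k,0])\subset[-a_{k+1},0]$.
\end{lemma}

\begin{proof}
Let $k\ge0$ and $1\le r\le a_{k+1}$. If $0\le t\le r$, then $|1-t/a_i|$ is at most $r$ for $i\le k$, and at most $1$ for $i>k$. Hence
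\begin{equation}\label{power}
f([-r,0])\subset[-r^{d_k},0],\quad\text{for }1\le r\le a_{k+1}.
\end{equation}
Now let $k\in\N$ and $a_k^{\lambda_k}\le t\le a_k$. Keeping the $k$th factor and estimating the others as before, we find from~\eqref{large} that
\[
|f(-t)|\le a_k^{d_{k-1}}(1-t/a_k)^{2p_k}\le a_k^{d_{k-1}}\exp\bigl(-2p_ka_k^{-\delta_k/8}\bigr)\le1.
\]
Combining this with~\eqref{power} for $k-1$ and $r=a_k^{\lambda_k}$ gives
\[
f([-a_k,0])\subset[-a_k^{\lambda_kd_{k-1}},0].
\]
By~\eqref{rec}, a further $L_k-1$ applications of~\eqref{power} complete the proof.
\end{proof}

The second lemma shows that, wherever it starts, $M$ eventually saves one whole step. Put $N_1=0$ and $N_{k+1}=N_k+L_k$.

\begin{lemma}\label{fast}
For each $k\in\N$ there is $j>k$ with $M^{N_j-N_k-1}(a_k^5)\ge a_j^5$.
\end{lemma}

\begin{proof}
For $i\in\N$ and $r>0$, the product~\eqref{sym} gives $M(r)\ge(r/a_i)^{d_i}$. Hence $M(a_i^2u)\ge a_i^2u^{d_i}$ for $u>0$ and, by iteration,
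\[
M^n(a_i^2u)\ge u^{d_i^n},\quad\text{for }n\in\N.
\]
Put $q_i=d_i/(\lambda_id_{i-1})$. Then $q_i\ge2$ by~\eqref{basic}, and~\eqref{rec} says that $d_i^{L_i}\log a_i=q_i\log a_{i+1}$. Taking $u=a_i^{\theta-2}$, for any $\theta\ge2$, we obtain
\begin{equation}\label{block}
M^{L_i}(a_i^\theta)\ge a_{i+1}^{q_i(\theta-2)}\quad\text{and}\quad
M^{L_i-1}(a_i^\theta)\ge a_{i+1}^{q_i(\theta-2)/d_i}.
\end{equation}
Define $\theta_k=5$ and $\theta_{i+1}=q_i(\theta_i-2)$ for $i\ge k$. Since $q_i\ge2$, we have $\theta_{i+1}-4\ge q_i(\theta_i-4)$, and so
\[
\theta_j-4\ge q_k\cdots q_{j-1}=\frac{d_{j-1}}{d_{k-1}\,\lambda_k\cdots\lambda_{j-1}},\quad\text{for }j>k.
\]
The divergence of $\sum\delta_i$ means that $\lambda_k\cdots\lambda_{j-1}\to0$, so we can choose $j>k$ with $\theta_j\ge5d_{j-1}$. Apply the first inequality of~\eqref{block} for $k\le i<j-1$ and the second for $i=j-1$, each time with $\theta=\theta_i$. The result is
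\[
M^{N_j-N_k-1}(a_k^5)\ge a_j^{\theta_j/d_{j-1}}\ge a_j^5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}, part (a)]
Let $x\le0$, choose $k$ with $x\ge-a_k$, and put $R'=a_k^5$. Given $\ell\in\N$, we use Lemma~\ref{fast} $\ell$ times in succession to find $j$ such that $n=N_j-N_k-\ell$ is positive and $M^n(R')\ge a_j^5$. By Lemma~\ref{slow},
\[
|f^n(f^\ell(x))|=|f^{N_j-N_k}(x)|\le a_j<M^n(R').
\]
Thus $f^\ell(x)\notin A_{R'}(f)$ for every $\ell$, which means that $x\notin A(f)$. Since a spider's web meets every unbounded connected set, $A(f)$ is not a spider's web.
\end{proof}

It remains to estimate the growth of $f$.

\begin{proof}[Proof of Theorem~\ref{ex}, part (b)]
Take $R=e^3$. Then $R_{n+1}\ge R_n^3$ and $\log R_n\ge3^{n+1}$. For $k\ge0$ and $R\le r\le\sqrt{a_{k+1}}$, it follows from~\eqref{tail} that
\begin{equation}\label{upper}
M(r)\le r^{d_k}\exp\Bigl(\sum_{i>k}\frac{2p_ir}{a_i}\Bigr)\le er^{d_k}\le r^{2d_k}.
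\end{equation}
If $r\ge R_n$, then $\log\log r/\log r\le2(\log r)^{-2/3}\le2^{-n}$. Therefore
\begin{equation}\label{eps}
\frac{\log\log M(r)}{\log r}\le\frac{\log(2d_k)}{\log r}+\frac1{2^n},\quad\text{for }R_n\le r\le\sqrt{a_{k+1}}.
\end{equation}
Define $n_k$ by $R_{n_k}<\sqrt{a_k}\le R_{n_k+1}$. By~\eqref{upper} and~\eqref{basic},
\[
R_1\le e^{18}<\sqrt{a_1}\quad\text{and}\quad R_{n_k+1}<M(\sqrt{a_k})\le a_k^{d_{k-1}}\le\sqrt{a_{k+1}},
\]
so $1\le n_1<n_2<\cdots$.

Let $n=n_k+m$, where $0\le m<n_{k+1}-n_k$, and let $R_n\le r\le R_{n+1}$. Then $r<\sqrt{a_{k+1}}$. Suppose first that $r\ge\sqrt{a_k}$. By~\eqref{basic}, we have $2d_k\le d_k^2\le a_k^{\delta_k/2}$, so
\[
\frac{\log(2d_k)}{\log r}\le\delta_k\frac{\log\sqrt{a_k}}{\log r}.
\]
This is at most $\delta_k$. If $m\ge1$, then it is at most $\delta_k/3^{m-1}$, because $\log r\ge3^{m-1}\log R_{n_k+1}$. So~\eqref{eps} gives the required bound for this~$r$.

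Suppose instead that $r<\sqrt{a_k}$, which forces $m=0$. Then $\sqrt{a_k}\le R_{n_k+1}\le M(r)\le r^{2d_{k-1}}$ by~\eqref{upper}, and hence, by~\eqref{large},
\[
\frac{\log(2d_{k-1})}{\log r}\le\frac{8d_{k-1}^2}{\log a_k}\le\delta_k.
\]
The required bound now follows from~\eqref{eps} with $k-1$ in place of $k$.
\end{proof}

\end{document}
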